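\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\skal}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Period Maps and Ricci-flat Lorentzian Manifolds]{Period Maps and the Topology of Ricci-flat Lorentzian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
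\subjclass[2020]{53C50, 53C25, 53C29}
\keywords{Lorentzian geometry, Ricci-flat metric, holonomy group, Betti number, period domain}

\begin{abstract}
A holomorphic map from a compact K\"ahler manifold $B$ to the period domain of a quadratic form of signature $(3,N-3)$ defines a Lorentzian metric on $B\times T^{N}$. A condition on $c_{1}(B)$ ensures that this metric can be made Ricci-flat. In every dimension $n\geq 5$ we obtain closed, geodesically complete, Ricci-flat Lorentzian manifolds with holonomy $SO_{0}(1,n-1)$ and arbitrarily large first Betti number. Every finitely generated group is a quotient of one of their fundamental groups. Thus, the Bochner type bound $b_{1}\leq n$ known in the presence of a parallel lightlike vector field and a compact leaf has no counterpart for generic holonomy. Finally, we give examples with abelian fundamental group and unbounded $b_{2}$ for $n\geq 7$, and a five-dimensional example with $b_{1}=0$.
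\end{abstract}
\maketitle

\section{The Class of Period Spacetimes}

Consider a closed Lorentzian manifold $(X,g^{L})$ of dimension $n$ whose Ricci tensor $Ric^{L}$ vanishes.\footnote{Manifolds are smooth and connected, and closed means compact without boundary. Lorentzian metrics have one negative direction, and $R(A,B)=[\nabla_{A},\nabla_{B}]-\nabla_{[A,B]}$.} If $g^{L}$ were Riemannian, Bochner's theorem would give $b_{1}(X)\leq n$, and $\pi_{1}(X)$ would be virtually abelian by \cite{CG}. L\"arz recovered the first conclusion in Lorentzian signature under a holonomy assumption. Suppose $V$ is a lightlike vector field with $\nabla^{L}V=\alpha\otimes V$ and $\alpha|_{V^{\perp}}=0$. If $V^{\perp}$ has a compact leaf along which $Ric^{L}\geq 0$, then $1\leq b_{1}(X)\leq n$ \cite[Cor. 3.2]{L}. Schliebner \cite{S1} described the case $b_{1}(X)=n$.

This leaves open whether the Ricci curvature alone restricts the topology in a similar way. The known closed Ricci-flat examples suggest that it might. They include flat manifolds, whose fundamental groups are virtually polycyclic \cite{C,GK}, plane waves \cite{KO,LS}, circle bundles with special holonomy \cite{S2}, nilmanifolds \cite{BT,CR}, and products of these with Ricci-flat Riemannian manifolds. We know of no earlier example with $b_{1}(X)>n$ or with non-amenable fundamental group.

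We will show that no such restriction exists for $n\geq 5$ (Thm.~\ref{main} and Cor.~\ref{topology}). Our metrics are geodesically complete and have holonomy $SO_{0}(1,n-1)$. Hence, they also give a positive answer, in each of these dimensions, to the Lorentzian version of the question whether a closed Ricci-flat manifold can have generic holonomy (cf.~\cite{B}).\footnote{We do not claim that all the nilmanifolds mentioned above have special holonomy. Their first Betti number, however, is at most $n$.} The simplest of them is the explicit metric \eqref{five} on the product of a $3$-torus and a surface of genus five.

The metrics are families of flat Lorentzian tori in which the timelike direction varies holomorphically. Fix $N\geq 3$ and let
\begin{equation*}
	Q(a,b):=a_{1}b_{1}+a_{2}b_{2}+a_{3}b_{3}-a_{4}b_{4}-\ldots-a_{N}b_{N}
\end{equation*}
on $\R^{N}$, extended bilinearly to $\C^{N}$. The {\em period domain} of $Q$ is the complex manifold
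\begin{equation*}
	\mathcal{D}:=\{[\sigma]\in\PP^{N-1}: Q(\sigma,\sigma)=0,~Q(\sigma,\bar{\sigma})>0\},
\end{equation*}
which is familiar from the theory of K3 surfaces if $N=22$. We write $\mathcal{O}(1)$ for the restriction of the hyperplane bundle to $\mathcal{D}$.

A point $[\sigma]\in\mathcal{D}$ determines the $Q$-positive plane $P:=\mbox{span}\{\re\sigma,\im\sigma\}\subset\R^{N}$. Let $P^{\perp}$ be its $Q$-orthogonal complement and $\Pi$ the projection onto $P$ along $P^{\perp}$. We define
\begin{equation}\label{fibre-metric}
	G_{\sigma}(a,b):=Q(Ja,b),\qquad J:=2\Pi-id.
\end{equation}
Thus, $G_{\sigma}=Q$ on $P$ and $G_{\sigma}=-Q$ on $P^{\perp}$. Since $Q$ has exactly one positive direction on $P^{\perp}$, the inner product $G_{\sigma}$ is Lorentzian. Its determinant does not depend on $[\sigma]$.

\begin{definition}
	Let $(B,h)$ be a compact K\"ahler manifold, $\sigma:B\rightarrow\mathcal{D}$ a holomorphic map and $T^{N}:=\R^{N}/\Z^{N}$.
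	\begin{enumerate}
		\item The {\em period spacetime} of $(B,h,\sigma)$ is $X:=B\times T^{N}$ with the Lorentzian metric $g^{L}_{(x,y)}:=h_{x}+G_{\sigma(x)}$.
		\item It is {\em rational} if $\sigma=c\circ f$ for holomorphic maps $f:B\rightarrow\PP^{1}$ and $c:\PP^{1}\rightarrow\mathcal{D}$ such that $f$ is onto and the image of $c$ lies in no hyperplane of $\PP^{N-1}$.\qed
	\end{enumerate}
\end{definition}

We use the same letters $\sigma$ and $c$ for local holomorphic lifts to $\C^{N}$. Vectors tangent to $B$ are called {\em horizontal}. Vectors tangent to $T^{N}$ are called {\em vertical} and are identified with elements of $\R^{N}$.

\begin{lemma}\label{complete}
	A period spacetime is orientable and geodesically complete. If it is rational, it is time-orientable.
\end{lemma}
\begin{proof}
	Both factors of $X$ are orientable. Let $\gamma=(x,y)$ be a geodesic. The translations of $T^{N}$ are isometries, so the covector $G_{\sigma(x)}(\dot{y},\cdot)$ is constant. Since $B$ is compact, $\dot{y}$ is bounded. Hence, so is $h(\dot{x},\dot{x})=g^{L}(\dot{\gamma},\dot{\gamma})-G_{\sigma(x)}(\dot{y},\dot{y})$. Thus, $\dot{\gamma}$ stays in a compact subset of $TX$ and $\gamma$ is complete.

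	The two components of the timelike cone of $G_{c(z)}$ form a double cover of $\PP^{1}$. This cover is trivial, which gives the last statement.
\end{proof}

\begin{example}\label{curves}
	Let $m\geq N-2$. Put $\tau_{j}:=z^{j}/N$ for $1\leq j\leq N-3$ and $v:=z^{2m}-\sum_{j}\tau_{j}^{2}$. Then
	\begin{equation*}
		c_{m}(z):=\Big(\tfrac{1}{2}(1-v),~\tfrac{i}{2}(1+v),~z^{m},~\tau_{1},\ldots,\tau_{N-3}\Big)
	\end{equation*}
	defines a holomorphic map $c_{m}:\PP^{1}\rightarrow\mathcal{D}$ of degree $2m$ whose image lies in no hyperplane.
\end{example}
\begin{proof}
	We have $Q(c_{m},c_{m})=-v+z^{2m}-\sum_{j}\tau_{j}^{2}=0$ and
	\begin{equation*}
		Q(c_{m},\bar{c}_{m})=\tfrac{1}{2}(1+|v|^{2})+|z|^{2m}-\sum\nolimits_{j}|\tau_{j}|^{2}.
	\end{equation*}
	This is positive because $\sum_{j}|\tau_{j}|^{2}<\frac{1}{2}\max(1,|z|^{2m})$. The polynomial $v$ has degree $2m$, and $z^{-2m}c_{m}(z)$ tends to $(-\frac{1}{2},\frac{i}{2},0,\ldots,0)$ as $z\rightarrow\infty$. This vector represents a point of $\mathcal{D}$. Hence, $c_{m}$ extends to a map $\PP^{1}\rightarrow\mathcal{D}$ of degree $2m$.

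	The components of $c_{m}$ span the same space as $1,z,\ldots,z^{N-3},z^{m},v$. These $N$ polynomials have distinct degrees, so the components are linearly independent.
\end{proof}

\section{A Lorentzian - K\"ahlerian Dictionary}

For the moment, let $(B,h)$ be any Riemannian manifold and $G$ any smooth family of Lorentzian inner products on $\R^{N}$ which is parametrized by $B$ and has constant determinant. Let $g^{L}:=h+G$ on $B\times T^{N}$ and define an $\mbox{End}(\R^{N})$-valued 1-form on $B$ by
\begin{equation*}
	M_{Y}:=\tfrac{1}{2}G^{-1}Y(G).
\end{equation*}
Each $M_{Y}$ is $G$-symmetric and trace-free. We write $\nabla^{h}M$ for the covariant derivative formed with the Levi-Civita connection of $h$ and the trivial connection on $\mbox{End}(\R^{N})$. For a local $h$-orthonormal frame $(e_{i})$ we put $M_{i}:=M_{e_{i}}$ and $\dv M:=\sum_{i}(\nabla^{h}_{e_{i}}M)_{e_{i}}$.

Let $Y,Y_{1},Y_{2}$ be vector fields on $B$, let $a,b\in\R^{N}$ be constant and let $u:B\rightarrow\R^{N}$ be smooth. Regarding all of these as vector fields on $B\times T^{N}$, the Koszul formula gives
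\begin{equation}\label{connection}
	\begin{aligned}
		\nabla^{L}_{Y_{1}}Y_{2}&=\nabla^{h}_{Y_{1}}Y_{2}, &\qquad \nabla^{L}_{Y}u&=Y(u)+M_{Y}u,\\
		\nabla^{L}_{a}Y&=M_{Y}a, & \nabla^{L}_{a}u&=-\sum\nolimits_{i}G(M_{i}a,u)e_{i}.
	\end{aligned}
\end{equation}
In particular, parallel transport along a curve in $B\times\{0\}$ preserves the horizontal and the vertical subspaces. On the former it is the parallel transport of $h$. From \eqref{connection} we see that $R^{L}$ restricts to $R^{h}$ on horizontal vectors and that
\begin{align}
	R^{L}(Y_{1},a)Y_{2}&=(\nabla^{h}_{Y_{1}}M)_{Y_{2}}a+M_{Y_{1}}M_{Y_{2}}a,\label{curv-mixed}\\
	R^{L}(a,b)u&=\sum\nolimits_{i}\big(G(M_{i}a,u)M_{i}b-G(M_{i}b,u)M_{i}a\big),\label{curv-vert}\\
	R^{L}(a,b)Y&=\sum\nolimits_{i}\big(G(M_{Y}a,M_{i}b)-G(M_{i}a,M_{Y}b)\big)e_{i}.\label{curv-hor}
\end{align}
The following reduction of the Einstein equation to a harmonic map equation is standard in Kaluza-Klein theory (cf.~\cite{M}).

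\begin{lemma}\label{ricci}
	We have $Ric^{L}(Y,a)=0$, $Ric^{L}(a,b)=-G((\dv M)a,b)$ and
	\begin{equation*}
		Ric^{L}(Y_{1},Y_{2})=Ric^{h}(Y_{1},Y_{2})-\tr(M_{Y_{1}}M_{Y_{2}}).
	\end{equation*}
\end{lemma}
\begin{proof}
	The first identity holds since $(x,y)\mapsto(x,-y)$ and the translations of $T^{N}$ are isometries. The last one follows from \eqref{curv-mixed} and $\tr M=0$. For the second one, \eqref{curv-mixed} gives
	\begin{equation}\label{partial-trace}
		\sum\nolimits_{i}g^{L}(R^{L}(e_{i},a)b,e_{i})=-G\big((\dv M+\textstyle\sum_{i}M_{i}^{2})a,b\big).
	\end{equation}
	By \eqref{curv-vert} and $\tr M=0$, the trace of $u\mapsto R^{L}(u,a)b$ over the vertical space is $\sum_{i}G(M_{i}^{2}a,b)$. We add the two contributions.
\end{proof}

The tori are the leaves of a Riemannian foliation whose transverse Ricci curvature is $Ric^{h}$. In the situation of \cite[Sec. 3]{L} the transverse Ricci curvature agrees with $Ric^{L}$, which is what makes the Bochner argument work. Here they differ by $\tr(M_{Y}^{2})$. This term would be non-negative if $G$ were definite, but for Lorentzian $G$ it can be negative.

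We return to a period spacetime and write $I$ for the complex structure of $B$. Differentiating $\Pi^{2}=\Pi$ shows that $d\Pi$ interchanges $P$ and $P^{\perp}$. Hence, $d\Pi=\beta+\beta^{*}$, where $\beta_{Y}:=Y(\Pi)\circ\Pi$ maps $P$ to $P^{\perp}$ and $\beta^{*}_{Y}=\Pi\circ Y(\Pi)$ is its $Q$-adjoint. By \eqref{fibre-metric},
\begin{equation}\label{M-beta}
	M=\tfrac{1}{2}J\,dJ=\beta^{*}-\beta=[\Pi,d\Pi].
\end{equation}
Differentiating $\Pi\sigma=\sigma$ and using that $\sigma$ is holomorphic we obtain
\begin{equation}\label{beta-sigma}
	\beta_{Y}\sigma=(id-\Pi)Y(\sigma),\qquad\beta_{IY}\sigma=i\beta_{Y}\sigma.
\end{equation}
The real $(1,1)$-form
\begin{equation*}
	\chi:=i\partial\bar{\partial}\log Q(\sigma,\bar{\sigma})
\end{equation*}
is independent of the lift. It represents $2\pi\sigma^{*}c_{1}(\mathcal{O}(1))$, because $Q(\sigma,\bar{\sigma})$ is a Hermitian metric on the tautological bundle over $\mathcal{D}$.

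\begin{lemma}\label{holomorphic}
	For a period spacetime we have $\dv M=0$ and
	\begin{equation*}
		\tr(M_{Y_{1}}M_{Y_{2}})=-2\tr(\beta^{*}_{Y_{1}}\beta_{Y_{2}})=-2\chi(Y_{1},IY_{2}).
	\end{equation*}
\end{lemma}
\begin{proof}
	Choose holomorphic coordinates on $B$ and write $\sigma_{j}:=\partial_{j}\sigma$. Since $Q(\sigma,\sigma)=0$ we have $Q(\sigma_{j},\sigma)=0$. Thus, $\sigma_{j}$ has no component along $\bar{\sigma}$, i.e.,
	\begin{equation}\label{sigma-j}
		\sigma_{j}=\frac{Q(\sigma_{j},\bar{\sigma})}{Q(\sigma,\bar{\sigma})}\,\sigma+t_{j}\qquad\text{with}\quad t_{j}\in P^{\perp}\otimes\C.
	\end{equation}
	From $\Pi\sigma=\sigma$ we get $(\bar{\partial}_{k}\Pi)\sigma=0$. Differentiating once more,
	\begin{equation*}
		(\partial_{j}\bar{\partial}_{k}\Pi)\sigma=-(\bar{\partial}_{k}\Pi)\sigma_{j}=-(\bar{\partial}_{k}\Pi)t_{j}\in P\otimes\C.
	\end{equation*}
	As $h$ is K\"ahler, its Laplacian on functions is $\Delta=2\sum h^{j\bar{k}}\partial_{j}\bar{\partial}_{k}$. Therefore, the real endomorphism $\Delta\Pi$ preserves $P$. Being $Q$-symmetric, it preserves $P^{\perp}$ as well. Now \eqref{M-beta} gives $\dv M=[\Pi,\Delta\Pi]=0$.

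	The first equality for the trace follows from \eqref{M-beta}. For the second one, \eqref{sigma-j} yields
	\begin{equation*}
		\partial_{j}\bar{\partial}_{k}\log Q(\sigma,\bar{\sigma})
		=\frac{Q(\sigma_{j},\overline{\sigma_{k}})}{Q(\sigma,\bar{\sigma})}-\frac{Q(\sigma_{j},\bar{\sigma})Q(\sigma,\overline{\sigma_{k}})}{Q(\sigma,\bar{\sigma})^{2}}
		=\frac{Q(t_{j},\overline{t_{k}})}{Q(\sigma,\bar{\sigma})}.
	\end{equation*}
	At a given point we rescale the lift so that $\sigma=p_{1}+ip_{2}$ with a $Q$-orthonormal basis $(p_{1},p_{2})$ of $P$. Then $Q(\sigma,\bar{\sigma})=2$, and \eqref{beta-sigma} gives
	\begin{equation*}
		\chi(Y_{1},IY_{2})=\re Q(\beta_{Y_{1}}\sigma,\overline{\beta_{Y_{2}}\sigma})=\sum\nolimits_{l=1}^{2}Q(\beta_{Y_{1}}p_{l},\beta_{Y_{2}}p_{l})=\tr(\beta^{*}_{Y_{1}}\beta_{Y_{2}}).\qedhere
	\end{equation*}
\end{proof}

The Ricci form $\rho=-i\partial\bar{\partial}\log\det(h_{j\bar{k}})$ of $h$ satisfies $Ric^{h}(Y_{1},Y_{2})=\rho(Y_{1},IY_{2})$. From the last two lemmas we conclude

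\begin{corollary}\label{dictionary}
	A period spacetime is Ricci-flat if and only if $\rho=-2\chi$.\qed
\end{corollary}

By Yau's theorem \cite{Y}, given a closed real $(1,1)$-form representing $2\pi c_{1}(B)$ on a compact K\"ahler manifold, each K\"ahler class contains exactly one metric with this Ricci form. We apply this to $-2\chi$.

\begin{proposition}\label{existence}
	Let $B$ be a compact K\"ahler manifold and $\sigma:B\rightarrow\mathcal{D}$ a holomorphic map such that
	\begin{equation*}
		c_{1}(B)=-2\sigma^{*}c_{1}(\mathcal{O}(1))\quad\text{in}~H^{2}(B,\R).
	\end{equation*}
	Then each K\"ahler class of $B$ contains exactly one metric $h$ for which the period spacetime of $(B,h,\sigma)$ is Ricci-flat.\qed
\end{proposition}

\begin{remark}
	Solving a reduced Einstein equation by a holomorphic map is an idea from the theory of cosmic strings. See Comtet and Gibbons \cite{CoG} for sigma models, and Greene, Shapere, Vafa and Yau \cite{GSVY} for Riemannian torus fibers. In those settings the map contributes positive curvature to the base. Here, a rational curve in $\mathcal{D}$ contributes negative total curvature, so that the base can be a closed surface of large genus and no fiber has to degenerate. We make no claim of novelty for the local form of the metrics.\qed
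\end{remark}

If $B$ is a curve, the metric can be written down.

\begin{example}\label{explicit}
	Let $m\geq N-2$ and let $p$ be a polynomial of degree $8m+4$ with simple zeros. Let $\Sigma$ be the compact Riemann surface of $w^{2}=p(z)$, which has genus $4m+1$. For $\sigma:=c_{m}(z)$ and
	\begin{equation*}
		h:=Q\big(c_{m}(z),\overline{c_{m}(z)}\big)^{2}\,\frac{|dz|^{2}}{|p(z)|}
	\end{equation*}
	the period spacetime of $(\Sigma,h,\sigma)$ is rational and Ricci-flat. In particular, for $\deg p=12$ the metric
	\begin{equation}\label{five}
		g^{L}=\frac{(1+|z|^{2})^{4}}{4|p(z)|}\,|dz|^{2}+dy_{1}^{2}+dy_{2}^{2}+dy_{3}^{2}-2\skal{\nu(z)}{dy}^{2}
	\end{equation}
	on $\Sigma\times T^{3}$ is Ricci-flat, where $\nu(z):=(2\re z,2\im z,|z|^{2}-1)/(1+|z|^{2})\in S^{2}$.
\end{example}
\begin{proof}
	We have $h=Q(\sigma,\bar{\sigma})^{2}|dz/w|^{2}$, and $dz/w$ is holomorphic and nowhere zero over $\C$. Hence, $h$ is a smooth metric there and $\rho=-2\chi$. At the two points over $\infty$, the function $t=1/z$ is a coordinate. Up to smooth positive factors we have $Q(\sigma,\bar{\sigma})^{2}=|t|^{-8m}$ and $|dz/w|^{2}=|t|^{8m}|dt|^{2}$. Thus, $h$ is a smooth metric on $\Sigma$ and Cor.~\ref{dictionary} applies.

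	For $N=3$ and $m=1$ we compute $Q(c_{1}(z),\overline{c_{1}(z)})=\frac{1}{2}(1+|z|^{2})^{2}$ and $Q(c_{1}(z),\nu(z))=0$. So $P^{\perp}=\R\nu$, which gives \eqref{five}.
\end{proof}

\section{Holonomy of Rational Period Spacetimes}

Throughout this section $(X,g^{L})$ is a rational period spacetime with $\sigma=c\circ f$. We have $\chi=f^{*}\chi_{c}$ for the 2-form $\chi_{c}:=i\partial\bar{\partial}\log Q(c,\bar{c})$ on $\PP^{1}$, whose integral is $2\pi\deg c>0$. We say $x\in B$ is {\em positive} if $df_{x}\neq 0$ and $\chi_{c}$ is positive at $f(x)$. Since $f$ is onto, the positive points form a non-empty open set.

Let $x$ be positive and let $H\subset T_{x}B$ be the orthogonal complement of $\ker df_{x}$. We choose the orthonormal basis $(e_{i})$ of $T_{x}B$ so that $e_{1}$ and $e_{2}=Ie_{1}$ span $H$. Then $\beta_{i}:=\beta_{e_{i}}$ and $M_{i}$ vanish for $i>2$. Normalize $\sigma(x)=p_{1}+ip_{2}$ as in the proof of Lemma \ref{holomorphic} and write $\beta_{1}\sigma=s_{1}+is_{2}$ with $s_{1},s_{2}\in P^{\perp}$. By \eqref{beta-sigma} and Lemma \ref{holomorphic},
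\begin{equation}\label{frame}
	\begin{gathered}
		\beta_{1}p_{1}=s_{1},\qquad\beta_{1}p_{2}=s_{2},\qquad\beta_{2}p_{1}=-s_{2},\qquad\beta_{2}p_{2}=s_{1},\\
		q:=Q(s_{1},s_{1})+Q(s_{2},s_{2})=\chi(e_{1},e_{2})>0.
	\end{gathered}
\end{equation}
We write $Hol^{0}$ for the restricted holonomy group of $g^{L}$ at $(x,0)$. A subspace which is invariant under $Hol^{0}$ is invariant under all curvature endomorphisms at this point.

\begin{lemma}\label{plane}
	If $x$ is positive and $W\subset T_{(x,0)}X$ is $Hol^{0}$-invariant, then $H\subset W$ or $H\subset W^{\perp}$.
\end{lemma}
\begin{proof}
	Consider $A:=R^{L}(p_{1},p_{2})$. We have $M_{i}p_{l}=-\beta_{i}p_{l}$, and $G=-Q$ on $P^{\perp}$. Hence, \eqref{curv-hor} and \eqref{frame} give
	\begin{equation*}
		Ae_{1}=-qe_{2},\qquad Ae_{2}=qe_{1},\qquad Ae_{i}=0\quad\text{for}~i>2.
	\end{equation*}
	For vertical $u$, \eqref{curv-vert} gives
	\begin{equation*}
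		Au=2\big(G(s_{1},u)s_{2}-G(s_{2},u)s_{1}\big).
	\end{equation*}
	This vanishes if $s_{1}$ and $s_{2}$ are linearly dependent. Otherwise they span a Lorentzian plane, because $q>0$ means that one of them is timelike. Then $A$ is an infinitesimal boost of this plane and vanishes on its complement in the vertical space.

	In both cases $A$ has the eigenvalues $\pm iq$ on $H$ and only real eigenvalues on $H^{\perp}$. Therefore, the orthogonal projection onto $H$ is a real polynomial in $A$ and preserves $W$. If it vanishes on $W$, then $H\subset W^{\perp}$. If not, $W\cap H$ is non-zero and $A$-invariant, so it equals $H$.
\end{proof}

\begin{lemma}\label{vertical}
	If $x$ is positive and $E\subset T_{(x,0)}X$ is a $Hol^{0}$-invariant subspace of vertical vectors, then $E=0$.
\end{lemma}
\begin{proof}
	Let $U$ be a contractible neighborhood of $x$ consisting of positive points. Parallel transport extends $E$ to a subbundle along $U\times\{0\}$. It is invariant under the curvature endomorphisms, and it is vertical by \eqref{connection}.

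	Let $u$ be an element of this bundle at any point of $U$. For all $a\in\R^{N}$ the vector $R^{L}(e_{i},a)u$ is vertical and hence orthogonal to $e_{i}$. Now \eqref{partial-trace} and $\dv M=0$ imply $\sum_{i}M_{i}^{2}u=0$. On the other hand, by \eqref{M-beta} and \eqref{frame},
	\begin{equation*}
		-\sum\nolimits_{i}M_{i}^{2}u=\sum\nolimits_{i}(\beta_{i}^{*}\beta_{i}+\beta_{i}\beta_{i}^{*})u=q\,\Pi u+2Q(s_{1},u)s_{1}+2Q(s_{2},u)s_{2}.
	\end{equation*}
	The component in $P$ gives $\Pi u=0$. Pairing the remaining terms with $u$ gives $Q(s_{1},u)^{2}+Q(s_{2},u)^{2}=0$. Thus, $\beta_{Y}u=0$ and $\beta_{Y}^{*}u=0$, i.e., $M_{Y}u=0$ for all $Y$.

	By \eqref{connection}, the parallel transport of $u\in E$ along any curve in $U$ is therefore a constant vector of $\R^{N}$. As $\Pi u=0$ everywhere on $U$, the holomorphic function $Q(u,c(\cdot))$ vanishes on the open set $f(U)$, and so it vanishes identically. The image of $c$ lies in no hyperplane, hence $u=0$.
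\end{proof}

We will use that a connected Lie subgroup of $SO(1,n-1)$ acting irreducibly on $\R^{1,n-1}$ is equal to $SO_{0}(1,n-1)$ \cite{DO}.

\begin{proposition}\label{holonomy}
	Let $(X,g^{L})$ be a Ricci-flat rational period spacetime of dimension $n$ and put $d:=\dim_{\C}B$. Suppose that $d=1$, or that $B$ is simply connected and $H^{r,0}(B)=0$ for $0<r<d$. Then $Hol(X,g^{L})=SO_{0}(1,n-1)$.
\end{proposition}
\begin{proof}
	First, we show that $Hol^{0}(B,h)$ acts irreducibly if $d\geq 2$. If not, the de Rham theorem writes $(B,h)$ as a product $B_{1}\times B_{2}$ of compact simply connected K\"ahler manifolds of positive dimension. Since $\rho=-2f^{*}\chi_{c}$, the rank of $Ric^{h}$ is at most two at every point. If neither factor were Ricci-flat, there would be a point where it is at least four. So we may assume that $B_{2}$ is Ricci-flat. Being simply connected, $B_{2}$ then carries a parallel holomorphic volume form. Its pullback is a non-zero element of $H^{r,0}(B)$ with $0<r<d$, a contradiction.

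	Let $x$ be positive and let $W\subset T_{(x,0)}X$ be $Hol^{0}$-invariant. Replacing $W$ by $W^{\perp}$ if necessary, we have $H\subset W$ by Lemma \ref{plane}. If $d=1$, then $H=T_{x}B$. If $d\geq 2$, then $W\cap T_{x}B$ is non-zero, and it is invariant under $Hol^{0}(B,h)$ by \eqref{connection}. In both cases $T_{x}B\subset W$. Hence, $W^{\perp}$ is vertical, and $W^{\perp}=0$ by Lemma \ref{vertical}.

	Thus, $Hol^{0}$ acts irreducibly and equals $SO_{0}(1,n-1)$. By Lemma \ref{complete} the manifold is orientable and time-orientable, so this is the full holonomy group.
\end{proof}

\section{Generic Holonomy and the Topology of Ricci-flat Spacetimes}

It remains to find K\"ahler manifolds which satisfy the assumptions of both Prop.~\ref{existence} and Prop.~\ref{holonomy}. For $d,m\geq 1$ choose binary forms $F_{0},\ldots,F_{d}$ of degree $4m+2$ whose product has only simple zeros on $\PP^{1}$. Define
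\begin{equation*}
	B_{d,m}:=\Big\{(z,\xi)\in\PP^{1}\times\PP^{d}:\sum\nolimits_{j=0}^{d}F_{j}(z)\,\xi_{j}^{d+1}=0\Big\}
\end{equation*}
and let $f:B_{d,m}\rightarrow\PP^{1}$ be the projection.

\begin{lemma}\label{bases}
	$B_{d,m}$ is a connected projective manifold of complex dimension $d$, the map $f$ is onto, and the canonical bundle is $f^{*}\mathcal{O}(4m)$. Moreover,
	\begin{enumerate}
		\item $B_{1,m}$ is a surface of genus $4m+1$,
		\item for $d\geq 2$ the manifold $B_{d,m}$ is simply connected, $H^{r,0}(B_{d,m})=0$ for $0<r<d$, and $b_{d}(B_{d,m})\geq 8m+2$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	At most one $F_{j}$ vanishes at a given $z$. So the $\xi$-derivatives of the equation all vanish only if, for some $j$, we have $F_{j}(z)=0$ and $\xi$ is the $j$-th coordinate point. There the $z$-derivative is non-zero. Hence, $B_{d,m}$ is a smooth ample divisor of bidegree $(4m+2,d+1)$, and it meets every fiber $\{z\}\times\PP^{d}$. The adjunction formula gives the canonical bundle.

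	By the Lefschetz hyperplane theorem $B_{d,m}$ is connected. For $d\geq 2$ the same theorem shows that it is simply connected and has no holomorphic $r$-forms for $0<r<d$. If $d=1$, then $f$ has degree two and the canonical bundle has degree $8m$, which gives the genus. Finally, the sections of $\mathcal{O}(4m)$ yield $4m+1$ independent holomorphic $d$-forms, so $b_{d}\geq 8m+2$.
\end{proof}

\begin{theorem}\label{main}
	Let $d\geq 1$, $N\geq 3$ and $m\geq N-2$, and put $n:=2d+N$. Then the closed manifold $B_{d,m}\times T^{N}$ carries a time-orientable Lorentzian metric $g^{L}$ such that
	\begin{itemize}
		\item $Ric^{L}=0$,
		\item $g^{L}$ is geodesically complete,
		\item $Hol(g^{L})=SO_{0}(1,n-1)$.
	\end{itemize}
\end{theorem}
\begin{proof}
	Let $\sigma:=c_{m}\circ f$ with $c_{m}$ from Example \ref{curves}. Then $\sigma^{*}\mathcal{O}(1)=f^{*}\mathcal{O}(2m)$, and by Lemma \ref{bases} the square of this bundle is the canonical bundle. Hence, Prop.~\ref{existence} provides a K\"ahler metric $h$ on $B_{d,m}$ whose period spacetime is Ricci-flat. This spacetime is rational, so it is complete and time-orientable by Lemma \ref{complete}. Its holonomy is given by Prop.~\ref{holonomy}, whose assumptions hold by Lemma \ref{bases}.
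\end{proof}

\begin{corollary}\label{topology}
	Consider the class of closed, geodesically complete, Ricci-flat Lorentzian manifolds of a fixed dimension $n$ with holonomy $SO_{0}(1,n-1)$.
	\begin{enumerate}
		\item If $n\geq 5$, it contains a manifold with $b_{1}=8m+n$ for every $m\geq n-4$. Every finitely generated group is a quotient of the fundamental group of one of these manifolds.
		\item If $n\geq 7$, it contains manifolds with fundamental group $\Z^{n-4}$ and arbitrarily large $b_{2}$.
	\end{enumerate}
	In particular, the class contains infinitely many homotopy types for every $n\geq 5$.
\end{corollary}
\begin{proof}
	For the first statement take $d=1$ and $N=n-2$. Then $b_{1}=2(4m+1)+n-2$, and the fundamental group of a surface of genus $4m+1$ maps onto a free group of rank $4m+1$. For the second statement take $d=2$ and $N=n-4$ and use Lemma \ref{bases}.
\end{proof}

The metrics needed for the first statement are the explicit ones of Example \ref{explicit}, so this part does not depend on Yau's theorem. The lower bound $b_{1}\geq 1$ of \cite{L} does not extend to generic holonomy either.

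\begin{proposition}
	There is a closed, geodesically complete, Ricci-flat Lorentzian $5$-manifold with holonomy $SO_{0}(1,4)$ and $b_{1}=0$.
\end{proposition}
\begin{proof}
	Consider the metric \eqref{five} for $p(z):=\prod_{j=3}^{5}(z^{4}+jz^{2}+1)$. This polynomial has twelve simple zeros, none of which is $0$, $\pm 1$ or $\pm i$. The maps
	\begin{align*}
		\iota(z,w)&:=(z,-w), & \phi_{1}(z,w)&:=(1/z,-w/z^{6}),\\
		\phi_{2}(z,w)&:=(-1/z,w/z^{6}), & \phi_{3}(z,w)&:=(-z,-w)
	\end{align*}
	are commuting holomorphic involutions of $\Sigma$ with $\phi_{1}\phi_{2}=\phi_{3}$. They generate a group $\Gamma\cong\Z_{2}^{3}$ which preserves $h$. The fixed points of $\phi_{1},\phi_{2},\phi_{3}$ on $\PP^{1}$ are $\{\pm 1\}$, $\{\pm i\}$ and $\{0,\infty\}$, respectively. In each case $\phi_{j}$ interchanges the two points of $\Sigma$ over a fixed point. Thus, no $\phi_{j}$ has a fixed point on $\Sigma$.

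	Let $\epsilon_{1},\epsilon_{2},\epsilon_{3}$ be the standard basis of $\R^{3}$ and $r_{j}\in SO(3)$ the rotation by $\pi$ about $\epsilon_{j}$. Then $\nu\circ\phi_{j}=r_{j}\circ\nu$ and $\nu\circ\iota=\nu$. Put $\delta:=\frac{1}{2}(\epsilon_{1}+\epsilon_{2}+\epsilon_{3})$ and let $\Gamma$ act on $T^{3}$ by
	\begin{equation*}
		\iota(y):=y+\delta,\qquad\phi_{j}(y):=r_{j}y+\delta+\tfrac{1}{2}\epsilon_{j}.
	\end{equation*}
	This is an action because the $r_{j}$ fix all points of order two of $T^{3}$, and the translation parts of $\phi_{1}$ and $\phi_{2}$ add up to that of $\phi_{3}$. The diagonal action on $\Sigma\times T^{3}$ preserves $g^{L}$, the orientation and the timelike vector field $\nu$.

	The diagonal action is free. Indeed, the $\phi_{j}$ have no fixed points on $\Sigma$, while $\iota$ and $\iota\phi_{j}$ shift the $j$-th coordinate of $T^{3}$ by $\frac{1}{2}$. The quotient $X$ is therefore a closed, complete, Ricci-flat Lorentzian manifold which is orientable and time-orientable. By Prop.~\ref{holonomy} its holonomy is $SO_{0}(1,4)$.

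	Finally, $\iota$ acts as $-id$ on $H^{1}(\Sigma,\R)$ and the $r_{j}$ have no common fixed vector. We conclude $H^{1}(X,\R)=\big(H^{1}(\Sigma,\R)\oplus H^{1}(T^{3},\R)\big)^{\Gamma}=0$.
\end{proof}

\begin{remark}
	Our method says nothing about dimension four. Suppose a metric $h+G$ as in Lemma \ref{ricci} on the product of a surface and $T^{2}$ is Ricci-flat. The form $\tr(M^{2})$ has signature $(1,1)$ on the trace-free symmetric endomorphisms of a Lorentzian plane, so its pullback to the surface is never definite. Since this pullback equals $Ric^{h}$, which is a multiple of $h$, the surface is flat. We do not know whether $b_{1}$ is bounded on closed Ricci-flat Lorentzian $4$-manifolds. Nor do we know whether a closed Ricci-flat Lorentzian manifold can be simply connected.\qed
\end{remark}

\end{document}
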